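# The Zhu Algebras of Finitely Presented Vertex Operator Superalgebras

Claude

*Autonomous unpublished manuscript*

## 0 Introduction

Zhu [Z] attached to a vertex operator algebra (VOA) $V$ an associative algebra $A(V)$ whose irreducible modules classify those of $V$. Kac and Wang [KW] extended this correspondence to vertex operator superalgebras (SVOAs). They used it to prove the rationality of the SVOAs of affine superalgebras at positive integral level and of free fermions. Their conjecture on the Neveu–Schwarz minimal series was proved by Adamović [A].

Much has been added since. De Sole and Kac [DSK] described $A(V)$ for freely generated $V$, and Liu [L] showed that $A(V)$ is Noetherian when $V$ has finitely many strong generators. Criteria for rationality were given by Dong and Jiang [DJ], McRae [Mc], and Gibney and Krashen [GK]. Recently it was shown that a simple VOA of CFT type with $\dim A(V)<\infty$ is $C_2$-cofinite if it is unitary [DRXZ] or has finitely many strong generators [DGRZ].

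These results concern one algebra at a time and take $A(V)$ as known. In practice an SVOA is given by operator product expansions and null fields, whereas $A(V)$ is defined by infinitely many relations. The images of the null fields do not suffice to present it, since descendants are needed too. In this paper we make the correspondence of [KW] uniform in families and study how far it is effective. The *type* of a presentation consists of the degrees of the strong generators and a bound on the degrees of the null fields. We prove the following.

1. The algebras $A(V)$ of all SVOAs of a given type are specializations of one finite presentation, and they have only finitely many Hilbert series. In particular, the number of irreducible modules of a rational SVOA is bounded in terms of its type.
2. Only finitely many ranks and lowest weights occur among the $C_2$-cofinite SVOAs of a given type. The rational ones among them are singled out by finitely many polynomial equations and inequations in the structure constants. For all types at once, rationality can be certified by a finite computation.
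3. For generators of degree at most 2 we find the exact bound on the descendants needed. Rationality is then decidable for all finitely presented quotients of vacuum modules with such generators. This class contains every example of [KW].
4. In the same class the classification of *ordinary* irreducible modules is undecidable, already for one fixed VOA.

Two things are not achieved. We do not decide whether rationality forces finite strong generation, the question left open in [DGRZ]. Also, for generators of degree greater than 2 we prove that the finite test in 2 exists, but we give no algorithm that produces it from the type.

The paper is arranged as follows. Sec. 1 contains the definitions, the proof of 1, and a finite criterion for rationality. Statements 2, 3 and 4 are proved in Secs. 2, 3 and 4. The Appendix gives the Anderson–Moore argument in the form that we need.

## 1 General constructions

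### 1.1 *Definitions*

We follow the notation of [KW]. Thus $Y(a,z)=\sum a(n)z^{-n-1}$, and $a\in V_n$ has degree $n\in\frac12\mathbb Z_+$ and parity $2n \bmod 2$. Modules are $\frac12\mathbb Z_+$-graded, submodules are graded, and modules that differ by a shift of the grading are identified. A module is *ordinary* if its graded pieces are finite dimensional. An SVOA is *rational* if it has finitely many irreducible modules and all its modules are completely reducible. It is *$C_2$-cofinite* if the span $C_2(V)$ of the vectors $a(-2)b$ has finite codimension. We often use the formula

$$[a(p),b(q)]_\mp=\sum_{j\ge0}\binom pj (a(j)b)(p+q-j). \tag{1.1}$$

Let $u^1,\dots,u^r$ be generators of degrees $\Delta_i\in\frac12\mathbb N$. We call the operators $u^i(n)$ *modes*. The *shift* of $u^i(n)$ is $\Delta_i-n-1$ and its *mass* is $\Delta_i$. A mode is *raising* if its shift is positive and *lowering* if it is negative. A *word* is a product of modes, and shifts and masses add. A *monomial* is a word in modes with $n<0$ applied to the vacuum $1$. We consider relations

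$$u^i(n)u^j=P^{ij}_n\qquad(n\ge0), \tag{1.2}$$

where $P^{ij}_n$ is a linear combination of monomials of degree $\Delta_i+\Delta_j-n-1$. It is zero if this number is negative. The following lemma is standard (cf. [DSK]).

**Lemma 1.1.** *Let $V$ be generated by elements $u^i$ satisfying (1.2), and fix a total order on the modes. Let $w$ be a word and $v$ a vector of $V$ or of a $V$-module. Then $wv$ is a linear combination of vectors $w'v$, where $w'$ is ordered, repeats no odd mode, has the same shift as $w$, and has no greater mass.*

*Proof.* By (1.1), the bracket of $u^i(p)$ and $u^j(q)$ is a finite combination of coefficients of the fields $Y(P^{ij}_n,z)$. On a given vector each such coefficient acts as a finite combination of words of mass at most $\deg P^{ij}_n<\Delta_i+\Delta_j$. So we may interchange neighboring modes, and remove the square of an odd mode, at the cost of words of smaller mass. Now use induction on the mass. $\Box$

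Suitable choices of the order give three consequences.

- $V$ is spanned by monomials.
- A module generated by $M_0$ is spanned by words in raising modes applied to $M_0$.
- A vector killed by the lowering modes is killed by every $a(n)$ that lowers degrees. We call such a vector *singular*.

**Definition 1.1.** A *type* is a sequence $\mathbf t=(\Delta_1,\dots,\Delta_r;H)$ with $\Delta_1=2$ and $H\in\frac12\mathbb Z_+$. A *presentation of type $\mathbf t$* consists of two sets of relations.

1. Relations (1.2) in which, with $\omega=u^1$,
$$\omega(0)u^i=u^i(-2)1,\quad \omega(1)u^i=\Delta_iu^i,\quad \omega(2)\omega=0,\quad \omega(3)\omega=\tfrac c2 1 .$$
2. For each $h\le H$, as many linear relations among the monomials of degree $h$ as there are such monomials. Some of them may be trivial.

The free coefficients, $c$ among them, are the coordinates of an affine space $Z$ over $\mathbb Q$. Put $P=\mathbb Q[Z]$. For a commutative $P$-algebra $R$, let $V_R$ be the vertex superalgebra over $R$ with these generators and relations. It exists as a quotient of a free vertex superalgebra with prescribed locality bounds [R]. By its universal property, $V_R\otimes_RR'=V_{R'}$.

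For $z\in Z(\mathbb C)$ we write $V_z$. No consistency of the relations is assumed. By Lemma 1.1 and (1.1), $V_z$ is either zero or an SVOA with Virasoro element $\omega$, rank $c$, finite-dimensional graded pieces, and degree zero part $\mathbb C1$.

### 1.2 *The algebra $A(V)$ in families*

Let $F_nA(V)$ be the image of $V_{\le n}$ in $A(V)=V/O(V)$. We use the following results of [KW, Subsec. 1.2].

**(a)** $A(V)$ is a filtered associative algebra, and odd vectors have zero image in it. For even $a,b$ the product is $a*b=\sum_j\binom{\deg a}{j}a(j-1)b$, and $a*b-b*a$ is congruent modulo $O(V)$ to vectors of degree less than $\deg a+\deg b$. The vector $a(-n)b$ is congruent to vectors of smaller degree if $n\geq2$, or if $n\ge1$ and $a$ is odd.

**(b)** For every module $M$, the class $[a]$ acts on $M_0$ by $o(a)=a(\deg a-1)$. Every $A(V)$-module is of the form $M_0$, and $M\mapsto M_0$ is a bijection on irreducible modules.

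The proofs of (a) and of the first sentence of (b) are identities with rational coefficients, so they hold for $V_R$. From the definition of $O(V)$ we get $A(V_R)\otimes_RR'=A(V_{R'})$.

**Theorem 1.1.** *Fix a type $\mathbf t$.*

*1) There is a finite list of noncommutative polynomials with coefficients in $P$ whose specializations at $z$ are defining relations of $A(V_z)$, for every $z\in Z(\mathbb C)$. The generators are the $[u^i]$ with $\Delta_i\in\mathbb N$.*

*2) $Z$ is a finite disjoint union of locally closed sets $\operatorname{Spec}R$, defined over $\mathbb Q$, such that $A(V_R)$ has an $R$-basis compatible with the filtration. Hence only finitely many series $\sum_n t^n\dim F_nA(V_z)$ occur.*

*3) There is a number $D(\mathbf t)$ such that $\dim A(V_z)$ is either infinite or at most $D(\mathbf t)$.*

*Proof.* Consider an even monomial $u^i(-n)v$. By (a), it has zero symbol in $\operatorname{gr}A(V_R)$ unless $n=1$ and $u^i$ is even. In that case its symbol is the product of those of $u^i$ and $v$. So $\operatorname{gr}A(V_R)$ is a commutative $R$-algebra generated by the symbols $x_i$ of the even generators.

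1) Since $P$ is Noetherian, the kernel of $P[x_i]\to\operatorname{gr}A(V_P)$ has finitely many homogeneous generators $g_k$. In $A(V_P)$, each $g_k$ (with its factors ordered) and each $x_ix_j-x_jx_i$ equals a polynomial of smaller degree. Let $B$ be the filtered algebra defined by these finitely many relations. Then $\operatorname{gr}B$ is a quotient of $P[x_i]/(g_k)$, and it maps onto $\operatorname{gr}A(V_P)=P[x_i]/(g_k)$. So $B=A(V_P)$, and we specialize.

2) Let $R=P/\mathfrak p$ with $\mathfrak p$ prime. By generic freeness [E, Theorem 14.4], after inverting one nonzero element of $R$ every graded piece of $\operatorname{gr}A(V_R)$ is free. Lifting bases, we get a basis of $A(V_R)$ such that each $F_n$ is spanned by a part of it. This property survives specialization. Noetherian induction on the complement gives 2), and 3) follows. $\Box$

### 1.3 *A finite criterion for rationality*

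Let $\mathcal M(V)$ be the universal module generated by a singular vector of degree 0. To construct it, induce from the Lie superalgebra of all operators $a(n)$ and impose the module axioms, which involve only finite sums. It is defined over any $R$ and commutes with base change. By (b), $\mathcal M(V_R)_0$ is a quotient of $A(V_R)$, and it equals $A(V)$ over $\mathbb C$.

Criteria in terms of the irreducibility of induced modules go back to Dong and Jiang [DJ]. We need the following version for SVOAs.

**Proposition 1.1.** *Let $V$ be an SVOA spanned by monomials in finitely many generators of positive degree. Then $V$ is rational if and only if*

*(i) $A(V)$ is finite dimensional and semisimple, and*

*(ii) $\mathcal M(V)$ has no nonzero singular vector of degree $n$ for $0<n\le N$.*

*Here $N$ is any number such that $|h-h'|\le N$ for all eigenvalues $h,h'$ of $[\omega]$ on $A(V)$.*

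*Proof.* Write $\mathcal M=\mathcal M(V)$. Suppose that $V$ is rational. By (b), all $A(V)$-modules are semisimple. A semisimple complex algebra of countable dimension is finite dimensional, so (i) holds. A singular vector of positive degree generates a submodule with zero part in degree 0. A complement to it contains $\mathcal M_0$ and so equals $\mathcal M$. This proves (ii).

Conversely, assume (i) and (ii). The eigenvalues of $L_0$ on $\mathcal M_n$ have the form $h+n$. On singular vectors $L_0$ acts as $[\omega]$. So a nonzero singular vector of degree $n$ forces $n=h'-h\le N$, and by (ii) there is none of positive degree.

Primitive idempotents of $A(V)$ split $\mathcal M$ into summands, each generated by an irreducible $A(V)$-module in degree 0. Every nonzero submodule contains a nonzero singular vector, so these summands are irreducible. They are ordinary by Lemma 1.1. Let $L_1,\dots,L_k$ represent their isomorphism classes. It follows that every module generated by its degree zero part has the form $\bigoplus_jL_j\otimes E_j$, where the $E_j$ are vector spaces.

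Now let $M$ be any module and let $S$ be the submodule generated by $M_0$. The graded dual $M'$ is a module, and its submodules are the graded subspaces stable under the transposed modes ([FHL, Sec. 5.2], with $e^{\pi iL_0}$ in place of $(-1)^{L_0}$). Let $T=\bigoplus_j L_j\otimes E_j$ be the submodule of $M'$ generated by $M_0^*$.

The quotient $M/T^\perp$ embeds in the graded dual $\bigoplus_jL_j'\otimes E_j^*$ of $T$. It is therefore a sum of irreducible modules with nonzero parts in degree 0, and $M=S+T^\perp$. The submodule $S\cap T^\perp$ of $S$ vanishes in degree 0, hence is zero. Thus $M=S\oplus T^\perp$, where $S$ is completely reducible and $T^\perp$ starts in degree at least $\frac12$. Repeating the argument with $T^\perp$ exhausts every degree. So $V$ is rational. $\Box$

## 2 Rational SVOAs of a given type

### 2.1 *Finiteness and constructibility*

Let $U\subset Z(\mathbb C)$ be the set of $z$ for which $V_z$ is nonzero and $C_2$-cofinite.

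**Lemma 2.1.** *The set $U$ is locally closed and defined over $\mathbb Q$. For $z\in U$ the algebra $A(V_z)$ is finite dimensional.*

*Proof.* The condition $V_z\ne0$ defines the support of the cyclic $P$-module $(V_P)_0$, which is closed. The algebra $V_z/C_2(V_z)$ is generated by the $u^i$. So it is finite dimensional if and only if, for some $n$, it vanishes in all degrees in $(n,n+\max_i\Delta_i]$. Its graded pieces are the fibers of finitely generated $P$-modules, so this is an open condition. By (a), $\operatorname{gr}A(V_z)$ is a quotient of $V_z/C_2(V_z)$. $\Box$

**Theorem 2.1.** *Fix a type $\mathbf t$.*

*1) There is a finite set $\Sigma\subset\mathbb Q$ which contains, for every $z\in U$, the rank of $V_z$ and the lowest weights of all its irreducible modules.*

*2) The set of $z\in U$ for which $V_z$ is rational is constructible and defined over $\mathbb Q$.*

*Proof.* 1) Let $\operatorname{Spec}R$ be a stratum from Theorem 1.1 that meets $U$. Then $A(V_R)$ is free of finite rank. Let $\chi(z,h)$ be the characteristic polynomial of multiplication by $[\omega]$. Since $[\omega]$ is central, the roots of $\chi(z,\cdot)$ are exactly the lowest weights of the irreducible $V_z$-modules.

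The pairs $(z,h)$ with $z\in U\cap\operatorname{Spec}R$ and $\chi(z,h)=0$ form a constructible set. By Chevalley's theorem its projection to the $h$-line is finite or cofinite. This projection lies in $\mathbb Q$ by Proposition 5.1, so it is finite. The same argument applies to the coordinate $c$, and there are finitely many strata.

2) By 1), the number $N=\max\Sigma-\min\Sigma$ serves in Proposition 1.1 for all $z\in U$ at once. On a stratum as above, condition (i) says that the determinant of the trace form of $A(V_R)$ does not vanish at $z$.

By Lemma 1.1, the $R$-modules $\mathcal M(V_R)_n$ are finitely generated. After refining the stratification we may assume that they are free for $n\le N$. The finitely many lowering modes that can act nontrivially on $\mathcal M(V_R)_n$ are then given by matrices over $R$. Condition (ii) says that, for each $0<n\le N$, these matrices have no common kernel at $z$. This is a rank condition. $\Box$

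**Corollary 2.1.** *Suppose that all $\Delta_i$ are integers. Then the set of all $z$ for which $V_z$ is a nonzero rational VOA is constructible, and only finitely many ranks occur on it. The self-contragredient VOAs among these give only finitely many modular tensor categories.*

*Proof.* A nonzero rational $V_z$ is simple, because it is completely reducible and generated by its one-dimensional degree zero part. By [DGRZ, Theorem 1], a simple VOA of CFT type with finitely many strong generators and $\dim A(V)<\infty$ is $C_2$-cofinite. So Theorem 2.1 applies.

If $V_z$ is also self-contragredient, its ordinary modules form a modular tensor category [H]. This category has at most $D(\mathbf t)$ simple objects, and there are only finitely many modular categories with a given number of simple objects [BNRW]. $\Box$

**Remark 2.1.** Neither hypothesis of Theorem 2.1(1) can be dropped. The Neveu–Schwarz SVOAs $M_c$ have type $(2,\frac32;0)$ and arbitrary rank. Their quotients $V_{c_{p,q}}$ have type $(2,\frac32;\frac12(p-1)(q-1))$, and $\dim A(V_{c_{p,q}})\ge\frac14(p-1)(q-1)$ by [KW, Subsec. 3.2].

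### 2.2 *Certificates of rationality*

The next theorem holds for all types at once and does not assume $C_2$-cofiniteness.

**Theorem 2.2.** *There is an algorithm which takes a presentation $z$ with algebraic coefficients and halts if and only if $V_z$ is rational or zero.*

*Proof.* Both $V_z$ and $\mathcal M=\mathcal M(V_z)$ are graded in nonnegative degrees, so all their defining identities are finite sums. They are thus given by recursive lists of equations, and we can enumerate all true equalities between linear combinations of words applied to the generator of $\mathcal M$. Using this enumeration, we search over $\overline{\mathbb Q}$ for the following finite data.

1. Elements $e^k_{ij}$ of $A(V_z)=\mathcal M_0$ which multiply as matrix units, satisfy $\sum e^k_{ii}=1$, and have every $[u^i]$ in their span, together with numbers $h_k$ such that $[\omega]=\sum h_ke^k_{ii}$. Some blocks may be zero.
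2. An integer $N\ge\max|h_k-h_l|$ and, for each $0<n\le N$, a linear combination $E_n$ of words of shift 0, each having a lowering mode as its rightmost factor. We require $E_n$ to fix the finitely many vectors $we^k_{ij}$, where $w$ is a word of shift $n$ in raising modes.

Suppose that such data exist. Then $A(V_z)$ is a quotient of a product of matrix algebras. Also $E_n$ is the identity on $\mathcal M_n$ and kills singular vectors. By Proposition 1.1, $V_z$ is rational or zero.

Conversely, let $V_z$ be rational; the zero case is trivial. The first datum exists by Proposition 1.1. Each $\mathcal M_n$ is a finite-dimensional semisimple module for the algebra $B_n\subset\operatorname{End}\mathcal M_n$ spanned by words of shift 0. Hence $B_n$ is semisimple. The words ending in a lowering mode span a left ideal $B_ne$, where $e$ is an idempotent. For $n>0$ they have no common kernel, so $e=1$, which gives $E_n$. Everything is defined over $\overline{\mathbb Q}$, so the data can be chosen there. $\Box$

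## 3 SVOAs generated in degree at most two

### 3.1 *The relations of $A(V)$*

Let $\tilde V$ be an SVOA spanned by monomials in generators $u^i$ with $0<\Delta_i\le2$. The Virasoro element need not be one of them. Let $s$ be the number of generators of degree $\frac32$. Let $I$ be an ideal generated by homogeneous vectors of degree at most $H$, and put

$$V=\tilde V/I,\qquad H_1=H+\tfrac s2 .$$

**Lemma 3.1.** *1) $I_{\le H_1}$ is the smallest graded subspace of $\tilde V_{\le H_1}$ which contains the generators of $I$ and is stable under the modes whenever the result has degree at most $H_1$.*

*2) For $n>H_1$, the space $I_n$ is spanned by the vectors $u^i(-k)r$ with $k\ge1$ and the vectors $u^i(0)r$ with $\Delta_i=2$. Here $r\in I$ has degree less than $n$.*

*Proof.* Order the modes so that, from right to left, one meets first those of shift at most 0, then the $u^i(0)$ with $\Delta_i=\frac32$, and then all others. The last group consists of the modes named in 2), all of which are raising. By Lemma 1.1, $I$ is spanned by ordered words applied to its generators.

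Along such a word the degree first does not increase and then increases. This gives 1). The middle group has $s$ modes of shift $\frac12$. They are odd, so none is repeated. A word with no mode from the last group therefore gives a vector of degree at most $H_1$. This gives 2). $\Box$

For a $\tilde V$-module $M$, let $IM$ be the smallest submodule such that $M/IM$ is a $V$-module.

**Theorem 3.1.** *Let $M$ be a $\tilde V$-module generated by $M_0$, and let $N\ge0$. Then $(IM)_{\le N}$ is the smallest graded subspace $Y\subset M_{\le N}$ such that*

*(i) $r(m)v\in Y$ whenever $r\in I_{\le H_1}$, $v\in M_{\le N}$, and $r(m)v$ has degree at most $N$;*

*(ii) $Y$ is stable under the modes whenever the result has degree at most $N$.*

*In particular, $A(V)$ is the quotient of $A(\tilde V)$ by the two-sided ideal generated by the image of $I_{\le H_1}$.*

*Proof.* Clearly $Y\subset IM$. We first show that (i) holds for all homogeneous $r\in I$, by induction on $\deg r$. By Lemma 3.1 there are two cases.

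Let $r=u(0)r'$, where $u$ is a generator of degree 2. By (1.1),

$$r(m)=[u(1),r'(m-1)]-(u(1)r')(m-1).$$

The mode $u(1)$ has shift 0, and both $r'$ and $u(1)r'$ have smaller degree than $r$. So the induction hypothesis and (ii) give $r(m)v\in Y$.

Let $r=u(-k)r'$ with $k\ge1$, and put $p=\lceil\deg u\rceil-1$. The Jacobi identity gives

$$\sum_{j\ge0}\binom pj(u(j-k)r')(m-j)=\sum_{i\ge0}(-1)^i\binom{-k}{i}\Big(u(p-k-i)\,r'(m-p+i)\pm r'(m-p-k-i)\,u(p+i)\Big).$$

By the choice of $p$, the modes $u(p-k-i)$ are raising and the modes $u(p+i)$ are not. Hence, when the right side is applied to $v$, all intermediate vectors have degree at most $N$. The result lies in $Y$ by induction and (ii). On the left, the term $j=0$ is $r(m)$, and the other terms involve elements of $I$ of smaller degree. This completes the induction.

Let $X_0$ be the span of the vectors $r(m)v$ with $r\in I$ and $v\in M_0$, and let $X$ be the submodule that it generates. By (1.1), the vectors $v\in M$ with $r(m)v\in X$ for all $r\in I$ and all $m$ form a submodule. It contains $M_0$, so it is $M$, and $X=IM$.

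A lowering mode kills $M_0$, so by (1.1) it preserves $X_0$. By Lemma 1.1, $X$ is spanned by words without lowering modes applied to $X_0$. Since $(X_0)_{\le N}\subset Y$, we get $X_{\le N}\subset Y$.

For the last statement take $M=\mathcal M(\tilde V)$ and $N=0$. Then $M/IM=\mathcal M(V)$, and $Y$ is the two-sided ideal described. $\Box$

**Remark 3.1.** The bound $H_1$ is best possible for every $s$. Let $c=c_{p,q}$ with $p,q$ even. By [KW, Subsec. 3.2], the maximal ideal $J$ of $M_c$ is generated by an odd singular vector, of degree $d$ say, and has nonzero image in $A(M_c)=\mathbb C[x]$. Take $\tilde V=M_c^{\otimes s}$ and $I=J^{\otimes s}$, so that $H=sd$. The image of $I$ in $A(\tilde V)=\mathbb C[x_1,\dots,x_s]$ is nonzero. But a product of homogeneous vectors of $J$ of total degree less than $H_1$ has an odd factor, and so lies in $O(\tilde V)$.

### 3.2 *Deciding rationality*

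Suppose now that $\tilde V$ is the vacuum module of a Lie conformal superalgebra which is freely generated over $\mathbb C[\partial]$ by the $u^i$, up to a central element $K$ acting as 1. The modes and $K$ then span a Lie superalgebra $\mathfrak L$, graded by shift. The $\tilde V$-modules are the $\frac12\mathbb Z_+$-graded $\mathfrak L$-modules on which $K=1$ [K]. In particular

$$A(\tilde V)=U(\mathfrak L_0)/(K-1),$$

where $\mathfrak L_0$ is a finite-dimensional Lie algebra. The SVOAs $M_{k,0}$, $M_c$ and $F$ of [KW] are of this kind, and so are their tensor products.

**Theorem 3.2.** *There is an algorithm with the following input and output. The input consists of the structure constants and Virasoro element of $\tilde V$ and finitely many homogeneous generators of $I$, all with algebraic coefficients. The algorithm finds a finite presentation of $A(V)$, decides whether $V$ is rational, and decides whether $V$ is $C_2$-cofinite.*

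*Proof.* Lemma 3.1(1) computes $I_{\le H_1}$ by linear algebra in a finite-dimensional space. If this space contains 1, then $V=0$. Otherwise Theorem 3.1 presents $A(V)$ as a quotient of $U(\mathfrak L_0)$ by finitely many explicit relations.

A two-sided Gröbner basis [KRW] decides whether $A(V)$ is finite dimensional, and if so gives its multiplication table. The trace form then decides semisimplicity. If either test fails, $V$ is not rational by Proposition 1.1.

Otherwise compute a number $N$ as in that proposition. Let $M$ be the $\mathfrak L$-module induced from $A(V)$, with the lowering modes acting on $A(V)$ by zero. Then $M/IM=\mathcal M(V)$. The space $M_{\le N}$ has a finite Poincaré–Birkhoff–Witt basis, and Theorem 3.1 computes $(IM)_{\le N}$. So condition (ii) of Proposition 1.1 becomes a finite rank computation.

Finally, $\tilde V/C_2(\tilde V)$ is the free supercommutative algebra on the $u^i$. By Lemma 3.1, the image of $I$ in it is the smallest ideal that contains the image of $I_{\le H_1}$ and is stable under the derivations $u^i(0)$. We find it by adjoining derivatives of generators until the ideal stops growing, which happens because the algebra is Noetherian. A Gröbner basis then decides whether it has finite codimension. $\Box$

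## 4 Ordinary irreducible modules

By (b) and Lemma 1.1, the ordinary irreducible modules of the algebras above correspond to the finite-dimensional irreducible $A(V)$-modules. Although $A(V)$ is computable, these modules cannot in general be classified effectively.

**Theorem 4.1.** *Let $E\subset\mathbb Z$ be recursively enumerable. There is a VOA $V$ as in Theorem 3.2, with vectors $x\in V_1$ and $y\in V_2$ whose classes are central in $A(V)$, that has the following property. For $t\in\mathbb C$, there is an ordinary irreducible module $M$ with $o(x)=1$ and $o(y)=t$ on $M_0$ if and only if $t\in E$. In particular, for a suitable fixed $V$ the existence of such a module is undecidable.*

*Proof.* By Matiyasevich's theorem [Ma] there is an integer polynomial $Q(t_0,\dots,t_n)$, of degree $d\ge1$, such that $E$ is the set of first coordinates of its integer zeros.

Let $\mathfrak g$ be the direct sum of a line $\mathbb Cx$ and of copies of $\mathfrak{sl}_2$ indexed by pairs $(i,j)$ with $0\le i\le n$ and $1\le j\le4$. Give $x$ level 0 and each $\mathfrak{sl}_2$ the critical level $-2$. Let $\tilde V$ be the vacuum module of rank 0 for the semidirect sum of the Virasoro algebra and $\hat{\mathfrak g}$, with $[L_m,a(k)]=-k\,a(m+k)$. Then $A(\tilde V)=U(\mathfrak g)\otimes\mathbb C[L_0]$.

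For each copy of $\mathfrak{sl}_2$ take the Segal–Sugawara vector

$$S_{ij}=\big(e(-1)f(-1)+f(-1)e(-1)+\tfrac12h(-1)^2\big)1 .$$

At the critical level it is killed by $a(k)$ for all $a\in\mathfrak g$ and $k\ge0$. Moreover $L_1S_{ij}=0$ and $L_2S_{ij}=-6\cdot 1$. Hence $x$ and the vectors

$$y_i=2(S_{i1}-S_{i2}+S_{i3}-S_{i4})$$

are killed by all $L_m$ with $m>0$ and all $a(k)$ with $k\ge0$.

These vectors lie in the center of the subalgebra generated by $\mathfrak g$. On this center $a(j)b=0$ for $j\ge0$, so $a*b=a(-1)b$ is a commutative associative product. If $a$ and $b$ are killed by all $L_m$ with $m>0$, then so is $a(-1)b$, because $L_ma(-1)b$ is a multiple of $a(m-1)b=0$.

Use this product to form the vector

$$r=x^{2d}\,Q(y_0/x^2,\dots,y_n/x^2)$$

of degree $2d$, and let $I$ be the ideal that it generates. We have $I_{\le2d}=\mathbb Cr$. By Theorem 3.1 with $s=0$, the VOA $V=\tilde V/I$ has $A(V)=A(\tilde V)/([r])$. Here $[r]$ is the same polynomial in the central elements $[x]$ and $[y_i]$.

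A finite-dimensional irreducible $A(\tilde V)$-module is a tensor product of irreducible $\mathfrak{sl}_2$-modules of dimensions $m_{ij}\geq 1$, on which $x$ and $L_0$ act by arbitrary scalars. The class $[S_{ij}]=ef+fe+\frac12h^2$ acts on it by $\frac12(m_{ij}^2-1)$. So $[y_i]$ acts by

$$t_i=m_{i1}^2-m_{i2}^2+m_{i3}^2-m_{i4}^2 .$$

Every integer occurs as $t_i$. Indeed, every odd integer other than $\pm1$, and every multiple of 4 greater than 4, is a difference of two positive squares, and every integer is a sum of two such numbers.

If $x$ acts by 1, the module factors through $A(V)$ exactly when $Q(t_0,\dots,t_n)=0$. So $y=y_0$ has the required property. $\Box$

## 5 Appendix: Rationality of the rank and the lowest weights

The following argument is due to Anderson and Moore [AM]. For VOAs the result is in [DLM] and, without rationality, in [Mi]. We include a proof because we need it for SVOAs that need not be rational or simple.

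Put $q=e^{2\pi i\tau}$. Let $\mathcal F$ be the ring of holomorphic functions on the upper half plane which, for large $\operatorname{Im}\tau$, are finite sums of terms $\tau^jq^\lambda\phi(q^{1/2})$, where $\lambda\in\mathbb C$ and $\phi$ is a convergent power series. Each such function has a unique expansion $\sum_\lambda p_\lambda(\tau)q^\lambda$ with polynomial coefficients, as one sees from the action of $\tau\mapsto\tau+2$.

We use the following result of Dong and Zhao [DZ], which extends [Z] and [DLM]. Let $V$ be a $C_2$-cofinite SVOA of rank $c$, and let $M$ be an ordinary irreducible module of lowest weight $h$. Then

$$f(\tau)=q^{h-c/24}\sum_n(\dim M_n)q^n$$

converges on the upper half plane, and $f(-1/\tau)$ belongs to $\mathcal F$. Indeed, they show that trace functions are one-point functions on the torus, that $SL_2(\mathbb Z)$ permutes the spaces of one-point functions, and that every one-point function has an expansion of this form. These steps do not use rationality.

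**Proposition 5.1.** *For $z\in U$, the rank of $V_z$ and the lowest weights of its irreducible modules are rational.*

*Proof.* Since $A(V_z)$ is finite dimensional, every irreducible module $M$ is ordinary. Put $\alpha=h-c/24$, and let $\sigma$ be an automorphism of the field $\mathbb C$. Twisting the scalars by $\sigma$ gives another $C_2$-cofinite SVOA. It has an irreducible module with character $g(\tau)=e^{2\pi i\beta\tau}f(\tau)$, where $\beta=\sigma(\alpha)-\alpha$.

The functions $F(\tau)=f(-1/\tau)$ and $G(\tau)=g(-1/\tau)$ are nonzero elements of $\mathcal F$, and $G=e^{-2\pi i\beta/\tau}F$. Hence

$$\tau^2(G'F-GF')=2\pi i\beta\,FG .$$

Order the exponents by real part and then by imaginary part. Let $p(\tau)q^\lambda$ and $\tilde p(\tau)q^\mu$ be the lowest terms of $F$ and $G$. Comparing coefficients of $q^{\lambda+\mu}$ gives

$$\frac{\tilde p'}{\tilde p}-\frac{p'}{p}+2\pi i(\mu-\lambda)=\frac{2\pi i\beta}{\tau^2}.$$

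The left side has at most simple poles, so $\beta=0$. Thus $\alpha$ is fixed by every $\sigma$, and is therefore rational. The irreducible module whose degree zero part is $\mathbb C1$ has $h=0$, which gives $c\in\mathbb Q$. Then $h\in\mathbb Q$ for every $M$. $\Box$
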